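# On Distributability of General Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Goltz and Schicke-Uffmann determined which plain structural conflict nets can be implemented by sequential components that communicate asynchronously. We solve this problem for all finitary Petri nets up to step readiness equivalence, and for all finitary plain nets up to branching ST-bisimilarity with explicit divergence. The two answers differ, and both are decidable for finite nets. For labelled nets the second problem is undecidable. The original characterisation fails when causality must be preserved as well.

## 1 Introduction

This paper aims to determine which Petri nets can be realised, without loss of concurrency, as networks of sequential components that exchange messages. Such nets are called *distributable*.

In [GGS12] it is shown that a finitary plain structural conflict net is distributable iff it has no fully reachable pure $\mathsf M$. This holds for all equivalences between step readiness equivalence and branching ST-bisimilarity with explicit divergence, and [GGS13] lowers the coarse end of the range to step failures equivalence. The restriction to structural conflict nets excludes, for instance, two transitions that draw concurrently on one pool of resources. Plainness excludes internal transitions and repeated labels.

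For step readiness equivalence we remove both restrictions. A finitary net is distributable iff, at each reachable stable marking, its steps are the partial transversals of a family of sets of actions (Theorem 3). We also determine when the implementation can be finite.

For branching ST-bisimilarity we remove the restriction to structural conflict nets. A finitary plain net is distributable iff any two transitions that compete for tokens leave the same possibilities to the rest of the net (Theorem 4). This condition is strictly stronger than the first. On plain structural conflict nets both reduce to the absence of a fully reachable pure $\mathsf M$, so the earlier theorem is a special case. We obtain it with a short proof, including the finiteness of its implementations.

We then ask whether one can go further. Both conditions are decidable for finite nets, but without plainness distributability up to ST-bisimilarity is undecidable (Theorem 6). Finally, [GGS12, GGS13] ask whether their implementability result holds for a causal equivalence. We show that it does not, whatever implementation is used (Theorem 7).

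## 2 Basic Notions

We follow the notation of [GGS12].

**Definition 1.** A *net* $N=(S,T,F,M_0,\ell)$ has places $S$, transitions $T$, arc weights $F$, an initial marking $M_0\in\mathbb N^S$ and a labelling $\ell:T\to\mathrm{Act}\cup\{\tau\}$. The multisets ${}^\bullet t$ and $t^\bullet$ of pre- and postplaces, the effect $[\![t]\!]=t^\bullet-{}^\bullet t$ and the labelling extend additively to finite multisets $G$ of transitions. Such a $G$ is a *step* at $M$, or is *enabled* at $M$, iff ${}^\bullet G\le M$. Firing it yields $M+[\![G]\!]$. We admit the empty step.

Transitions $t,u$, possibly equal, are *concurrent* iff $t+u$ is a step at some reachable marking. A net is

- a *structural conflict net* iff concurrent transitions never share a preplace;
- *plain* iff $\ell$ is injective and avoids $\tau$, in which case we identify $t$ with $\ell(t)$;
- *finitary* iff all presets are nonempty and every reachable marking is finite and enables finitely many transitions.

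A *fully reachable pure* $\mathsf M$ consists of transitions $t,u,v$, each enabled at one and the same reachable marking, such that $u$ shares a preplace with $t$ and with $v$, while $t$ and $v$ share none.

All specifications in this paper are finitary, so their reachable markings enable finitely many steps. Implementations may be arbitrary nets.

**Definition 2.** A marking is *stable* iff it enables no $\tau$-transition. The *menu* of $M$ is
$$\mathrm{menu}(M)=\{\ell(G)\mid G\text{ is a step at }M\text{ without }\tau\text{-transitions}\}.$$

## 3 Semantic Equivalences

We write $M\overset{\sigma}{\Longrightarrow}M'$ if a firing sequence with visible labels $\sigma\in\mathrm{Act}^*$ leads from $M$ to $M'$. A *$\tau$-run* is a firing sequence of $\tau$-transitions. A system *diverges* iff it has an infinite $\tau$-run from a reachable state.

**Definition 3.** Let $M_0\overset{\sigma}{\Longrightarrow}M$ with $M$ stable. Then $\langle\sigma,\mathrm{menu}(M)\rangle$ is a *step ready pair*. If $X$ is a finite set of multisets of actions disjoint from $\mathrm{menu}(M)$, then $\langle\sigma,X\rangle$ is a *step failure pair*. We write $\approx_R$ and $\approx_F$ for equality of the sets of step ready pairs and of step failure pairs, respectively.

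A *branching bisimulation* between two labelled transition systems (LTSs) is a relation $\mathcal B$ that relates the initial states and satisfies the following clause and its mirror image. If $s\mathcal Br$ and $s\xrightarrow{\alpha}s'$, then a $\tau$-run leads from $r$ to some $r^\dagger$ with $s\mathcal Br^\dagger$, such that either $\alpha=\tau$ and $s'\mathcal Br^\dagger$, or $r^\dagger\xrightarrow{\alpha}r'$ with $s'\mathcal Br'$. We apply the variant *with explicit divergence* only when one system is divergence-free. It then requires the other to be so too.

The *step LTS* of a net has the markings as states, and nonempty visible steps and single $\tau$-transitions as moves. Branching bisimilarity with explicit divergence of step LTSs is written $\approx^\Delta_{bsb}$.

The *split LTS* has states $(M,U)$, with $U$ the multiset of running transitions. A visible transition $t$ with label $a$ is started by a move $a^+$, which removes ${}^\bullet t$, and ended by a move $a^-$, which adds $t^\bullet$. Internal transitions remain atomic. We write $\approx_{sF}$ if the split LTSs have the same traces and the same stable failures, and both or neither diverge.

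In the *ST-LTS* each end moreover names the start it belongs to. Branching bisimilarity with explicit divergence of ST-LTSs is written $\approx^\Delta_{bSTb}$. If one of the nets is plain, it coincides with the same equivalence on split LTSs [GGS12, Proposition 2].

Each of $\approx^\Delta_{bsb}$ and $\approx^\Delta_{bSTb}$ implies $\approx_R$, which implies $\approx_F$. Also, $\approx^\Delta_{bSTb}$ implies $\approx_{sF}$ [vG93, GGS12].

**Lemma 1** (a case of [GGS12, Lemma 4]). Let $\mathfrak L$ be a deterministic LTS without $\tau$-moves, and $\mathfrak L'$ a divergence-free LTS. Let $h$ map the reachable states of $\mathfrak L'$ to states of $\mathfrak L$, such that

1. $h$ preserves the initial state;
2. $s\xrightarrow{\tau}s'$ implies $h(s)=h(s')$;
3. $s\xrightarrow{\alpha}s'$ with $\alpha\ne\tau$ implies $h(s)\xrightarrow{\alpha}h(s')$;
4. a stable $s$ enables every action that $h(s)$ enables.

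Then the two LTSs are branching bisimilar with explicit divergence.

The step LTS and the split LTS of a plain net are deterministic and have no $\tau$-moves.

## 4 Distributed Systems

**Definition 4** [GGS08, GGS12]. A net is *distributed* iff there is a map $D$ from its places and transitions to *locations* such that every transition is co-located with its preplaces, and concurrent transitions are never co-located. A net $N$ is (*finitely*) *distributable* up to $\approx$ iff $N\approx N'$ for some (finite) distributed net $N'$.

Every distributed net is $\approx^\Delta_{bSTb}$-equivalent to an asynchronous composition of sequential components [GGS12, Theorem 1].

**Lemma 2.** Let $K$ be a reachable marking of a distributed net.

(a) A finite multiset of transitions is a step at $K_1\le K$ iff its members, counted with multiplicity, are enabled at $K_1$ and lie at pairwise different locations.

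(b) If $K$ enables $t$ and $u$, and $D(t)=D(u)$, then $K-{}^\bullet t$ and $K-{}^\bullet u$ enable the same sequences of steps.

**Proof.** (a) Members of a step are concurrent, and transitions at different locations have disjoint presets.

(b) A sequence enabled at $K-{}^\bullet t$ can be fired from $K$ with ${}^\bullet t$ set aside. Its transitions are therefore concurrent with $t$, and take no tokens from location $D(t)$. Outside that location the two markings agree. □

**Definition 5.** For a family $\mathcal A=(A_i)_{i\in I}$ of sets of actions, let $\mathrm{Tr}(\mathcal A)$ consist of the multisets $\sum_{i\in J}a_i$ with $J\subseteq I$ finite and $a_i\in A_i$. A menu is *transversal* iff it equals $\mathrm{Tr}(\mathcal A)$ for a finite family $\mathcal A$ of finite nonempty sets, called a *presentation*.

This is the multiset version of a transversal matroid [EF65].

**Observation 1.** By Lemma 2(a), the menu of a reachable marking of a distributed net is $\mathrm{Tr}((A_\lambda)_\lambda)$, where $A_\lambda$ is the set of visible actions enabled at location $\lambda$.

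## 5 Distributable Systems

Transversality is the property that matters for step semantics. For ST-semantics we need a generalisation of the $\mathsf M$.

**Definition 6.** Let $M$ be a marking of a plain net.

- Transitions $t,u$ *compete* at $M$ iff, for some $G$, both $G+t$ and $G+u$ are steps at $M$, but $G+t+u$ is not.
- They are *interchangeable*, written $t\equiv_M u$, iff both are enabled at $M$ and the following holds for all $\sigma\in T^*$ and all multisets $H$: the marking $M-{}^\bullet t$ enables $\sigma$ followed by the step $H$ iff $M-{}^\bullet u$ does.
- The net has a *reachable generalised* $\mathsf M$ iff at some reachable marking two transitions compete without being interchangeable.

The relation $\equiv_M$ is an equivalence on the transitions enabled at $M$.

**Lemma 3.** Let $M$ be a reachable marking of a plain net $N$, and let $t\equiv_M u$.

(a) If $G+t$ is a step at $M$, so is $G+u$.

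(b) If $t+v$ is a step at $M$, then $t\equiv_{M+[\![v]\!]}u$.

(c) Suppose $N$ has no reachable generalised $\mathsf M$. For each $\equiv_M$-class $C$, let $k_C$ be the largest size of a step at $M$ within $C$. Then a multiset of enabled transitions is a step at $M$ iff it has at most $k_C$ members in each class $C$. In particular, $\mathrm{menu}(M)$ is transversal.

**Proof.** Parts (a) and (b) follow directly from the definition. By (a), whether a multiset of enabled transitions is a step depends only on its number of members in each class. Steps obey the stated bounds. Suppose some multiset obeys them without being a step, and take a minimal one. It does not lie within one class, so it has the form $G+v+w$ with $v\not\equiv_M w$. By minimality $v$ and $w$ compete, a contradiction. A presentation of the menu is obtained by listing each class $C$ exactly $k_C$ times. □

The condition can be stated in terms of single markings. Write $t\simeq_M u$ iff both are enabled at $M$, and $M-{}^\bullet t$ and $M-{}^\bullet u$ enable the same steps.

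**Lemma 4.** A plain net has no reachable generalised $\mathsf M$ iff, for every reachable $M$,

1. if $t$ and $u$ compete at $M$, then $t\simeq_M u$, and
2. if $t\simeq_M u$ and $t+v$ is a step at $M$, then $t\simeq_{M+[\![v]\!]}u$.

In that case $\simeq_M$ and $\equiv_M$ coincide.

**Proof.** Given (2), induction on the length of $\sigma$ shows that $\simeq_M$ implies $\equiv_M$. Then (1) excludes a generalised $\mathsf M$. Conversely, assume there is none. If $t\in C$ and $u$ lies in another class, then by Lemma 3(c) the step $k_C\cdot t$ is enabled at $M-{}^\bullet u$ but not at $M-{}^\bullet t$. So the two relations coincide. Now (1) is the assumption and (2) is Lemma 3(b). □

**Proposition 1.** For a plain structural conflict net the following are equivalent:

(i) it has no fully reachable pure $\mathsf M$;

(ii) it has no reachable generalised $\mathsf M$;

(iii) all its reachable markings have transversal menus.

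If they hold, then $t\equiv_M u$ iff $t$ and $u$ are enabled at the reachable marking $M$ and share a preplace.

**Proof.** The steps at a reachable $M$ are the sets of enabled transitions with pairwise disjoint presets. Under (i), sharing a preplace is an equivalence on the enabled transitions, and a step picks at most one transition from each class. So this equivalence is $\simeq_M$, and both conditions of Lemma 4 hold. This gives (ii) and the last claim. Lemma 3(c) shows that (ii) implies (iii).

Assume (iii), and let $t,u,v$ form a pure $\mathsf M$ at $M$. No step contains a transition twice, so the members of a presentation of $\mathrm{menu}(M)$ are disjoint. As $t+u$ and $u+v$ are not steps, $t,u,v$ lie in the same member. But $t+v$ is a step, a contradiction. □

For general plain nets the three conditions come apart.

**Example 1.** Let $a,b,c$ each take one token from a private marked place and one from a common place holding two tokens. There is no pure $\mathsf M$. A presentation of the initial menu would have to put $a,b,c$ in three different members, and would then admit $a+b+c$. So the menu is not transversal.

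**Example 2.** Let ${}^\bullet a=p$, ${}^\bullet b=p+q$ and $M_0=2p+q$, with no postplaces. All reachable menus are transversal, the initial one being $\mathrm{Tr}(\{a,b\},\{a\})$. However, $a$ and $b$ compete at $M_0$ (take $G=a$), and $b$ is enabled at $M_0-{}^\bullet a$ but not at $M_0-{}^\bullet b$. So there is a reachable generalised $\mathsf M$.

We first show that our conditions are necessary.

**Theorem 1.** Let $N'$ be distributed. Suppose that $N\approx_R N'$, or that $N$ is plain and $N\approx_F N'$. Then every reachable stable marking of $N$ has a transversal menu. If $N'$ is finite, the multisets in these menus have bounded size.

**Proof.** Let $M_0\overset{\sigma}{\Longrightarrow}M$ with $M$ stable. Let $E$ be the finite set of actions enabled at $M$. We find a reachable marking $K$ of $N'$ whose menu, restricted to multisets over $E$, equals $\mathrm{menu}(M)$. For $\approx_R$ this is immediate.

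For $\approx_F$, let $k$ be the largest size of a step at $M$. Let $X$ consist of the multisets over $E$ of size at most $k+1$ that are not in $\mathrm{menu}(M)$. Then $N'$ reaches by $\sigma$ a stable $K$ whose menu avoids $X$. This menu contains every $B\in\mathrm{menu}(M)$, since $M$ is the only marking of $N$ reached by $\sigma$, so that $\langle\sigma,\{B\}\rangle$ is not a step failure pair. As menus are downward closed, $K$ is as required.

By Observation 1, $\mathrm{menu}(M)=\mathrm{Tr}((A_\lambda\cap E)_\lambda)$. This menu is finite, so only finitely many of the sets are nonempty. Their number is at most the number of transitions of $N'$. □

**Lemma 5.** Let $N$ be plain, $N'$ distributed and $N\approx_{sF}N'$. Let $\sigma$ lead $N$ to $M$ and $N'$ to $K$. If $K$ enables co-located transitions $t',u'$ with labels $t,u$, then $t\equiv_M u$.

**Proof.** The net $N'$ does not diverge. Let a split trace lead $N'$ to $(K_1,U')$, and $N$ to the unique state $(M_1,U)$. Every visible move of the former state is possible in the latter, and the converse holds if $K_1$ is stable. Starting a transition preserves stability, and a multiset is in the menu iff its members can be started one after another. Hence
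$$\mathrm{menu}(K_1)\subseteq\mathrm{menu}(M_1),\quad\text{with equality if }K_1\text{ is stable.}\tag{$*$}$$
In particular, $M$ enables $t$ and $u$.

Let $M-{}^\bullet t$ enable $v_1\cdots v_m$ followed by the step $H$. Start $t'$ at $K$. For $j=1,\dots,m$, fire $\tau$-transitions until the state is stable, start a transition labelled $v_j$, and end that same transition. Finally, stabilise once more. By $(*)$ all this is possible, and the resulting menu contains $H$.

Since $t'$ was running throughout, $K-{}^\bullet t'$ enables a firing sequence with visible labels $v_1\cdots v_m$, followed by a step labelled $H$. By Lemma 2(b), so does $K-{}^\bullet u'$. Perform this sequence while $u'$ is running. Then $(*)$ shows that $M-{}^\bullet u$ enables $v_1\cdots v_m$ followed by $H$. The converse is symmetric. □

**Theorem 2.** A plain net that is distributable up to $\approx_{sF}$ has no reachable generalised $\mathsf M$.

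**Proof.** Let $N'$ be a distributed implementation. Let $t,u$ compete, by means of $G$, at the marking $M$ reached by $\sigma$. Choose a stable marking $K$ that $N'$ reaches by $\sigma$. By $(*)$, $K$ enables a step $G'$ labelled $G$, and $K-{}^\bullet G'$ has the same menu as $M-{}^\bullet G$. This menu contains $t$ and $u$, but not $t+u$. By Lemma 2(a), $K$ therefore enables co-located transitions labelled $t$ and $u$. Lemma 5 gives $t\equiv_M u$. □

We now describe two implementations showing that the conditions are sufficient. Each has a sequential *controller* and sequential *sites* $1,2,\dots$. The controller owns the places of $N$, whose marking we call the *store*. Visible actions occur at the sites and are entered in the store afterwards.

The notation "$X\to Y$ reading $W$" denotes a transition with preset $X+W$ and postset $Y+W$. Transitions are labelled $\tau$ unless stated otherwise. Each place is located with the transitions that consume from it.

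### 5.1 The menu retracting implementation

Let all reachable stable markings of $N$ have transversal menus. Let $\mathfrak F$ consist of the empty family $()$, the families $(\{a\})$ for the visible labels $a$ of $N$, and one presentation of each of those menus.

The controller offers a family from $\mathfrak F$, one member per site. It retracts all offers when an action has occurred, when it finds that a larger menu is available, or when it wants to fire an internal transition of $N$.

For $\mathcal A=(A_1,\dots,A_n)\in\mathfrak F$ and $x\in\prod_i(A_i\cup\{\bot\})$, put
$$\mathsf{Stop}=\sum_{i\le n}\mathsf{stop}_i,\qquad\mathsf{Ans}(x)=\sum_{i\le n}(\mathsf{ack}_i+\mathsf{note}_{i,x_i}),$$
and let $B(x)$ be the multiset of the entries of $x$ other than $\bot$. The net $\mathcal R(N)$ has initial marking $M_0+\mathsf{open}_{()}$. Site $i$ has the following transitions, for $A$ the $i$-th member of a family in $\mathfrak F$.

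- *execute*, labelled $a\in A$: $\ \mathsf{offer}_{i,A}\to\mathsf{spent}_i+\mathsf{note}_{i,a}$.
- *retract*: $\ \mathsf{offer}_{i,A}+\mathsf{stop}_i\to\mathsf{ack}_i+\mathsf{note}_{i,\bot}$.
- *confirm*: $\ \mathsf{spent}_i+\mathsf{stop}_i\to\mathsf{ack}_i$.

The controller has the following transitions, for $\mathcal A,\mathcal A'\in\mathfrak F$ and $\alpha$ a family in $\mathfrak F$ or a $\tau$-transition of $N$.

- *alarm*: $\ \mathsf{open}_{\mathcal A}\to\mathsf{wait}_{\mathcal A,()}+\mathsf{Stop}$, reading $\mathsf{note}_{i,a}$ for some $a\in A_i$.
- *upgrade*: $\ \mathsf{open}_{\mathcal A}\to\mathsf{wait}_{\mathcal A,\mathcal A'}+\mathsf{Stop}$, reading $W$. Here $\mathrm{Tr}(\mathcal A)\subsetneq\mathrm{Tr}(\mathcal A')$, and $W$ is a minimal marking of $N$ with $\mathrm{Tr}(\mathcal A')\subseteq\mathrm{menu}(W)$.
- *silent*: $\ \mathsf{open}_{\mathcal A}\to\mathsf{wait}_{\mathcal A,t}+\mathsf{Stop}$, reading ${}^\bullet t$, where $\ell(t)=\tau$.
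- *commit*: $\ \mathsf{wait}_{\mathcal A,\alpha}+\mathsf{Ans}(x)+{}^\bullet G\to\mathsf{open}_{()}+G^\bullet$. Here either $\ell(G)=B(x)\ne\emptyset$, or $B(x)=\emptyset$, $\alpha$ is a transition and $G=\{\alpha\}$.
- *reopen*: $\ \mathsf{wait}_{\mathcal A,\mathcal A'}+\mathsf{Ans}(\bot,\dots,\bot)\to\mathsf{open}_{\mathcal A'}+\sum_i\mathsf{offer}_{i,A'_i}$.

### 5.2 The offer widening implementation

When actions take time, the controller cannot wait for acknowledgements, because a site that is executing an action does not answer. Our second implementation therefore never retracts an offer. It adds a transition to an offer only when it is interchangeable with those already there.

**Definition 7.** A *detector* for a plain net consists of a deterministic automaton $(Z,z_0,\delta)$ reading firing sequences, and a set $\Gamma$ of quadruples $(z,W,t,u)$ with $W$ a finite marking. Whenever a firing sequence leads the net to $M$ and the automaton to $z$, we require
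$$t\equiv_M u\iff(z,W,t,u)\in\Gamma\text{ for some }W\le M.$$
The detector is *finite* iff $Z$ and $\Gamma$ are.

Every plain net has a detector: let $Z$ be the set of reachable markings and $\Gamma=\{(M,\emptyset,t,u)\mid t\equiv_M u\}$. It is finite for finite bounded nets. By Proposition 1, a plain structural conflict net without a fully reachable pure $\mathsf M$ has a one-state detector with $\Gamma=\{(z_0,{}^\bullet t\cup{}^\bullet u,t,u)\mid{}^\bullet t\cap{}^\bullet u\ne\emptyset\}$.

Let $N$ be plain, without a reachable generalised $\mathsf M$, and fix a detector. A *table* $\theta$ assigns finite nonempty sets of transitions to finitely many sites. Choose a representative $r(A)\in A$ for every such set, and put $R(\theta)=\sum_{i\in\mathrm{dom}\,\theta}r(\theta(i))$. The net $\mathcal W(N)$ has initial marking $M_0+\mathsf{ctrl}_{\emptyset,z_0}$. The controller has the following transitions.

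- *open*: $\ \mathsf{ctrl}_{\theta,z}\to\mathsf{ctrl}_{\theta[i\mapsto\{t\}],z}+\mathsf{ready}_i+\mathsf{permit}_{i,t}$, reading ${}^\bullet(R(\theta)+t)$. Here $i$ is the least site outside $\mathrm{dom}\,\theta$.
- *widen*: $\ \mathsf{ctrl}_{\theta,z}\to\mathsf{ctrl}_{\theta[i\mapsto\theta(i)\cup\{u\}],z}+\mathsf{permit}_{i,u}$, reading $W$. Here $u\notin\theta(i)$ and $(z,W,r(\theta(i)),u)\in\Gamma$.
- *commit*: $\ \mathsf{ctrl}_{\theta,z}+\mathsf{done}_{i,u}+{}^\bullet u\to\mathsf{back}_{\theta,\delta(z,u),i}+u^\bullet$, for $u\in\theta(i)$.

Site $i$ has the following transitions, where $\theta-i$ is $\theta$ without its entry for $i$.

- *execute*, labelled $u$: $\ \mathsf{ready}_i\to\mathsf{done}_{i,u}$, reading $\mathsf{permit}_{i,u}$.
- *clear*: $\ \mathsf{back}_{\theta,z,i}+\sum_{u\in\theta(i)}\mathsf{permit}_{i,u}\to\mathsf{ctrl}_{\theta-i,z}$.

## 6 The Correctness Proofs

**Proposition 2.** The net $\mathcal R(N)$ is distributed and $\mathcal R(N)\approx_R N$. If $N$ is plain, then $\mathcal R(N)\approx^\Delta_{bsb}N$. If $N$ is finite and the multisets in its reachable stable menus have bounded size, then $\mathcal R(N)$ is finite.

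**Proof.** By induction on firing sequences, every reachable marking consists of a store $M$ and the following tokens.

1. There is one control token, in $\mathsf{open}_{\mathcal A}$ or $\mathsf{wait}_{\mathcal A,\alpha}$, and $\mathrm{Tr}(\mathcal A)\subseteq\mathrm{menu}(M)$. In the waiting case one of three things holds:
   - $\alpha=()$ and some note carries an action;
   - $\alpha$ is a family with $\mathrm{Tr}(\mathcal A)\subsetneq\mathrm{Tr}(\alpha)\subseteq\mathrm{menu}(M)$;
   - $\alpha$ is a $\tau$-transition enabled at $M$.
2. Each site $i\le n$ either has answered or has not. In the first case the controller is waiting, and the site contributes $\mathsf{ack}_i+\mathsf{note}_{i,x_i}$ with $x_i\in A_i\cup\{\bot\}$. In the second case it contributes $\mathsf{offer}_{i,A_i}$, or $\mathsf{spent}_i+\mathsf{note}_{i,a}$ with $a\in A_i$, together with $\mathsf{stop}_i$ iff the controller is waiting.

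Let $B$ be the multiset of actions on the notes, so that $B\in\mathrm{Tr}(\mathcal A)$. The same induction shows:

3. The visible trace so far is $\sigma\rho$, where $M_0\overset{\sigma}{\Longrightarrow}M$ in $N$ and $\rho$ enumerates $B$.

Here *commit* preserves (3) because the members of a step can be fired in any order.

Every controller transition takes the unique control token. Every transition of site $i$ takes a token from the places $\mathsf{offer}_{i,A}$ and $\mathsf{spent}_i$, which together hold at most one. So $\mathcal R(N)$ is distributed.

*Stable markings.* A waiting marking is unstable. Indeed, each site can answer, and once all have answered, (1) and $B\in\mathrm{menu}(M)$ enable *commit* or *reopen*. An open marking is stable iff none of *alarm*, *silent* and *upgrade* is enabled. This is the case iff $B=\emptyset$, $M$ is stable and $\mathrm{Tr}(\mathcal A)=\mathrm{menu}(M)$; we use here that $\mathfrak F$ contains a presentation of the menu of a stable $M$. The menu of such a marking is $\mathrm{Tr}(\mathcal A)=\mathrm{menu}(M)$. By (3), every step ready pair of $\mathcal R(N)$ is one of $N$.

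Conversely, from $M+\mathsf{open}_{()}$ one can simulate any transition $t$ enabled at $M$ and arrive at $M+[\![t]\!]+\mathsf{open}_{()}$. If $\ell(t)=\tau$, fire *silent* and *commit*. If $\ell(t)=a$, upgrade to $(\{a\})$ and fire *reopen*, *execute*, *alarm*, *confirm* and *commit*. At a stable $M$ with a nontrivial menu, upgrade to a presentation of that menu and reopen. So every step ready pair of $N$ is one of $\mathcal R(N)$.

*Plain nets.* Apply Lemma 1 to the step LTSs, with $h=M+[\![B]\!]$. Internal transitions preserve $h$. A visible step with label $H$ uses distinct sites that still hold their offers, so $B+H\in\mathrm{Tr}(\mathcal A)\subseteq\mathrm{menu}(M)$. Hence $H$ is enabled at $M+[\![B]\!]$, and firing it gives the new value of $h$. Condition 4 of Lemma 1 was shown above.

There are no *silent* transitions, so a $\tau$-run contains at most one *commit*. Each *reopen* strictly enlarges $\mathrm{Tr}(\mathcal A)$ within the finite set $\mathrm{menu}(M)$. At most $n+1$ other internal transitions precede the next *commit* or *reopen*. So there is no divergence.

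*Finiteness.* Under the last hypothesis $\mathfrak F$ is finite. By Dickson's lemma each $\mathcal A'$ has finitely many minimal markings $W$. □

**Proposition 3.** The net $\mathcal W(N)$ is distributed and $\mathcal W(N)\approx^\Delta_{bSTb}N$. If $N$ and its detector are finite, and the steps at reachable markings of $N$ have bounded size, then $\mathcal W(N)$ can be taken finite.

**Proof.** Every reachable state of the split LTS has exactly one token in a $\mathsf{ctrl}$ or $\mathsf{back}$ place. The token $\mathsf{ctrl}_{\theta,z}$ defines the *current table* $\theta$. For $\mathsf{back}_{\theta,z,i}$ the current table is $\theta-i$; in that case site $i$ is not running and holds just this token and one permit for each member of $\theta(i)$. We claim that the store $M$, the automaton state $z$ and the current table $\theta$ satisfy the following.

1. The committed transitions form a firing sequence that leads $N$ to $M$ and the automaton to $z$.
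2. $R(\theta)$ is a step at $M$, and each $\theta(i)$ lies within one class of $\equiv_M$.
3. Each site $i\in\mathrm{dom}\,\theta$ is either ready, or running some $u\in\theta(i)$, or done with some $u\in\theta(i)$. It has one permit for each member of $\theta(i)$, counting the permit held by a running transition. There are no further tokens or running transitions.

By (2) and Lemma 3(a),
$$\text{every choice of at most one transition from each }\theta(i)\text{ is a step at }M.\tag{$**$}$$

The transition *open* preserves (2) by the marking it reads, and *widen* preserves it by Definition 7 and Lemma 3(a). Now let *commit* enter $u\in\theta(i)$. By $(**)$, $u+R(\theta-i)$ is a step at $M$, so $R(\theta-i)$ is a step at $M+[\![u]\!]$. For $j\ne i$ and $t\in\theta(j)$, also $t+u$ is a step at $M$. By Lemma 3(b), $\theta(j)$ therefore lies within one class at $M+[\![u]\!]$. The remaining parts of the claim are immediate from the transitions.

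Controller transitions take the unique $\mathsf{ctrl}$ token. A transition of site $i$ takes either the token $\mathsf{ready}_i$ or the $\mathsf{back}$ token of that site, and these are never present together. So $\mathcal W(N)$ is distributed.

Let $P$ and $Q$ be the multisets of the transitions of $N$ that the sites are running and are done with, respectively. We apply Lemma 1 to the split LTSs, with
$$h=(M-{}^\bullet P+[\![Q]\!],\ P).$$
By $(**)$, $P+Q$ is a step at $M$, so this is a split marking. Internal transitions preserve $h$. If a ready site starts $u$, then $P+Q+u$ is a step at $M$ by $(**)$. So $N$ can start $u$ at $h$, and arrives at the new value of $h$. The end of $u$ moves it from $P$ to $Q$, which changes $h$ exactly as $u^-$ does.

Consider a stable state. Since *clear* and *commit* are disabled, a $\mathsf{ctrl}$ token is present and $Q=\emptyset$. Since *widen* is disabled, each $\theta(i)$ is a whole class. Since *open* is disabled, Lemma 3(c) shows that each class $C$ is assigned to exactly $k_C$ sites.

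Suppose $N$ can start $u\in C$ at $h$. Then $P+u$ is a step at $M$, so fewer than $k_C$ of these sites are running. One of them is thus ready and can start $u$. If $N$ can end $u$, then $u\in P$ and the implementation can end it too.

A $\tau$-run contains at most $|Q|$ commits and $|Q|+1$ clears. Between them $M$ is fixed, and every *open* or *widen* increases $\sum_i|\theta(i)|$. This sum is bounded by (2), as $N$ is finitary. So there is no divergence. Lemma 1 and [GGS12, Proposition 2] give $\mathcal W(N)\approx^\Delta_{bSTb}N$.

If steps have size at most $k$, then by (2) only the sites $1,\dots,k$ are ever used. Omitting the others leaves a finite net when $N$ and the detector are finite. □

Theorems 1 and 2 and Propositions 2 and 3 together yield our main results.

**Theorem 3.** A finitary net is distributable up to $\approx_R$ iff all its reachable stable markings have transversal menus. A finite net is finitely distributable iff, in addition, the multisets in these menus have bounded size. For plain nets both statements hold for every equivalence between $\approx_F$ and $\approx^\Delta_{bsb}$.

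**Theorem 4.** Let $\approx$ be any equivalence between $\approx_{sF}$ and $\approx^\Delta_{bSTb}$. A finitary plain net is distributable up to $\approx$ iff it has no reachable generalised $\mathsf M$. If such a net is finite, and is bounded or a structural conflict net, then it is finitely distributable.

By Proposition 1, these theorems contain the characterisations of [GGS12, GGS13]. Example 1 shows that the earlier criterion is insufficient for general plain nets. Example 2 is distributable in step semantics but not in ST-semantics, so the agreement of the two semantics does not extend beyond structural conflict nets to all plain nets.

## 7 Finite Nets

**Proposition 4.** It is decidable whether a finite net is distributable up to $\approx_R$, and whether a finite plain net is distributable up to $\approx^\Delta_{bSTb}$.

**Proof.** The menu of $M$ is transversal iff there are numbers $n_A$, one for each nonempty set $A$ of visible labels of the net, such that for all multisets $B$ over these labels
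$$B\in\mathrm{menu}(M)\iff\exists(y_{A,a})_{a\in A}.\ \ \forall A.\sum_{a\in A}y_{A,a}\le n_A\ \wedge\ \forall a.\sum_{A\ni a}y_{A,a}=B(a).$$
This is a Presburger formula in $M$. So are stability and the two conditions of Lemma 4. Presburger sets are effectively semilinear [GS66], and reachability of a semilinear set reduces to Petri net reachability, which is decidable [Ma84]. □

The infinite implementations in Theorem 4 cannot always be avoided. For nets in which no transition is concurrent with itself, we can say exactly when they can. For $t\ne u$, let $\mathit{Par}_{t,u}$ be the set of firing sequences after which $t+u$ is a step. Let $\mathit{Con}_{t,u}$ be the set of those after which $t$ and $u$ are enabled, but $t+u$ is not.

**Theorem 5.** Let $N$ be a finite plain net without self-concurrency. Then $N$ is finitely distributable up to $\approx^\Delta_{bSTb}$ iff it has no reachable generalised $\mathsf M$ and, for all $t\ne u$, some regular language contains $\mathit{Con}_{t,u}$ and is disjoint from $\mathit{Par}_{t,u}$. This is decidable.

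**Proof.** By Theorem 2 we may assume that there is no reachable generalised $\mathsf M$. Let $\sigma$ lead to $M$. If $\sigma\in\mathit{Con}_{t,u}$, then $t$ and $u$ compete, so $t\equiv_M u$. If $\sigma\in\mathit{Par}_{t,u}$, then $t\not\equiv_M u$, since otherwise $u+u$ would be a step.

Given the regular languages, run deterministic automata for them in parallel. Let $(z,{}^\bullet t\cup{}^\bullet u,t,u)\in\Gamma$ iff $t=u$ or the automaton for $(t,u)$ accepts in $z$. This is a finite detector. Steps have size at most $|T|$, so Proposition 3 applies.

Conversely, let $N'$ be a finite distributed implementation. Let $U$ be the set of traces by which $N'$ can reach a marking that enables co-located transitions labelled $t$ and $u$. By $(*)$ and Lemma 2(a), $U$ contains $\mathit{Con}_{t,u}$. By Lemma 5, it is disjoint from $\mathit{Par}_{t,u}$.

We use the following theorem [CLM+18]: two disjoint languages of upward-compatible well-structured transition systems with upward-closed sets of final states are separated by a regular language, provided one of the systems is finitely branching. Both $U$ and $\mathit{Par}_{t,u}$ are such languages. The first is accepted by $N'$ with moves $\overset{a}{\Longrightarrow}$, and the second by $N$, which is finitely branching. This gives the required regular language.

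Finally, $\mathit{Con}_{t,u}$ and $\mathit{Par}_{t,u}$ have semilinear sets of final markings, so they are reachability languages of vector addition systems with states. Regular separability of such languages is decidable [KM24]. □

**Example 3.** Let $M_0=s$, and take the transitions
$$i:s\to s+p,\quad d:s+p\to s,\quad g:s\to q+r,\quad a:q+p\to\emptyset,\quad b:r+p\to\emptyset.$$
There is no self-concurrency. Whenever two different transitions compete, removing the preset of either disables everything, so the net is distributable up to $\approx^\Delta_{bSTb}$. We have $i^nd^{n-1}g\in\mathit{Con}_{a,b}$ and $i^md^{n-1}g\in\mathit{Par}_{a,b}$ for all $m>n\ge1$. A finite automaton reaches the same state after $i^n$ and $i^m$ for some such $m,n$. So the net has no finite implementation up to $\approx^\Delta_{bSTb}$.

Next we show that Theorem 4 has no effective counterpart for labelled nets.

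**Theorem 6.** It is undecidable whether a finite $\tau$-free structural conflict net is distributable up to $\approx^\Delta_{bSTb}$. The same holds for finite distributability.

**Proof.** Strong bisimilarity of finite $\tau$-free labelled nets is undecidable [Ja95]. Let $N_1,N_2$ be two such nets, disjoint and not using the labels $a$ and $c$. Form $N$ from their union as follows.

- For $k=1,2$, add an unmarked place $r_k$ with a self-loop to every transition of $N_k$.
- Add transitions $a_1,a_2$ labelled $a$, and $c_1,c_2$ labelled $c$, where $c_k$ marks $r_k$.
- Give each of the pairs $\{a_1,a_2\}$, $\{c_1,c_2\}$, $\{a_1,c_2\}$ and $\{a_2,c_1\}$ its own common marked preplace.

The only concurrent pairs consist of $a_k$ and either $c_k$ or a transition of $N_k$. So $N$ is a structural conflict net.

Suppose $N_1$ and $N_2$ are bisimilar. Deleting $a_2$, $c_2$ and $N_2$ leaves a finite distributed net, with $a_1$ at one location and all other transitions at a second. Relate an ST-state of $N$ to one of this net when they have the same sequence of running labels, agree on whether $a$ and $c$ have started or ended, and have bisimilar markings of $N_k$ and $N_1$. Here $k$ is the branch chosen in $N$, arbitrary before any choice, and a running transition counts as fired. As the transitions of $N_k$ never overlap, this is an ST-bisimulation.

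Conversely, let $N'\approx^\Delta_{bSTb}N$ be distributed. A $\tau$-run leads $N'$ to a stable marking $K$ that is bisimilar to the initial marking of $N$. Let the transitions $a'$ and $c'$ match at $K$ the starts of $a_1$ and $c_2$, respectively.

The menu of $K$ contains $a+c$, but neither $a+a$ nor $c+c$. By Lemma 2(a), the $a$-transitions enabled at $K$ therefore share one location, and the $c$-transitions share another. So $a'+c'$ is a step at $K$.

If $a'$ is started first, $N$ must match $c'$ by $c_1$. If $c'$ is started first, $N$ must match $a'$ by $a_2$. Ending both transitions gives the same marking of $N'$ in the two cases. This marking is thus bisimilar both to $N$ after $a_1c_1$ and to $N$ after $a_2c_2$. Hence $N_1$ and $N_2$ are bisimilar. □

## 8 Causality

We now treat tokens as individuals, so that a *state* records where each token came from. An *event* is a transition together with a choice of the tokens it takes. It *depends* on itself, on the events that produced those tokens, and on everything these depend on. The visible events of a run, ordered by dependence, form its *pomset*. Two nets are *pomset trace equivalent* iff their runs have the same pomsets. *Failures equivalence* below is the version of $\approx_F$ in which only single actions are refused.

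Let $L$ be the following plain net, with eight transitions.

- The transitions $a'$ and $c'$ share a marked preplace, and so do $b'$ and $d'$.
- For each $u\in\{a,b,c,d\}$, the transition $u'$ marks a private preplace of $u$.
- Each of the pairs $\{a,b\}$, $\{b,c\}$ and $\{c,d\}$ shares its own marked preplace.

This is the long $\mathsf M$ of [GGS12, Figure 5], without its fifth branch. It is one-safe. It has no fully reachable pure $\mathsf M$, since $a$ and $c$ are never enabled together, and neither are $b$ and $d$.

**Theorem 7.** No divergence-free distributed net is both failures equivalent and pomset trace equivalent to $L$.

The proof adapts the valency argument of [FLP85]. It rests on the following lemma.

**Lemma 6.** Let an event $e$ be enabled at a reachable state $K$ of a distributed net, and let $e$ depend on the event $z$. Suppose that after $e$ and a $\tau$-run, an event $f$ is enabled that does not depend on $z$. Then from $K$ there is a $\tau$-run $\beta$ enabling $f$, such that neither $f$ nor any event of $\beta$ lies at location $D(e)$.

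**Proof.** Obtain $\beta$ by deleting from the given $\tau$-run all events that depend on $z$. The event $f$ and the events of $\beta$ take only tokens produced in $\beta$, or tokens of $K$ not taken by $e$. They can therefore be fired from $K$ with the tokens of $e$ set aside. So each of them is concurrent with $e$. □

**Proof of Theorem 7.** Suppose $N'$ is such a net. We use three facts. Every trace of $N'$ is one of $L$. A stable state of $N'$ enables every action that $L$ enables after the same trace. Finally, an event labelled $u'$ depends on no other visible event, and one labelled $u$ on no other visible event except that labelled $u'$.

Let $K_0$ be a stable state reached by a $\tau$-run. For each $u\in\{a,b,c,d\}$, fix an event $e_u$ labelled $u'$ that is enabled at $K_0$. All events labelled $a'$ or $c'$ enabled at $K_0$ are co-located, since otherwise two of them could fire. The same holds for $b'$ and $d'$. These two locations differ: fire $e_a$, stabilise, and apply Lemma 6 to an enabled event labelled $b'$, noting that $\beta$ is empty as $K_0$ is stable.

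For $u\in\{a,c\}$ and $v\in\{b,d\}$, let $K_{uv}$ be the state after $e_u$ and $e_v$. An *offer* is an enabled event labelled $u$ or $v$. For a state $K$ reached from $K_{uv}$ by a $\tau$-run, let $\Lambda(K)$ be the set of locations of offers in the states that $\tau$-runs reach from $K$.

*Claim. If $(u,v)\ne(a,d)$, then $\Lambda(K)$ is a singleton.*

Any two offers in the same state are co-located, because $L$ allows at most one occurrence of $u$ or $v$. A stable state has offers of both $u$ and $v$, so the claim holds there. As $N'$ does not diverge, we may proceed by well-founded induction. Let $K$ be unstable, and assume $\Lambda(Ke)=\{\lambda_e\}$ for every $\tau$-event $e$ enabled at $K$, where $Ke$ is the state after $e$.

Fix such an $e$. Since $K_0$ is stable, every $\tau$-event after $K_{uv}$ depends on $e_u$ or $e_v$. Say $e$ depends on $e_u$; the other case is symmetric. Stabilising $Ke$ yields an offer $f$ of $v$ at location $\lambda_e$, and $f$ does not depend on $e_u$. Lemma 6 gives a $\tau$-run $\beta$ from $K$ that enables $f$ and avoids $D(e)$, with $D(f)\ne D(e)$.

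- Let $e'$ be another $\tau$-event enabled at $K$. If $D(e')\ne D(e)$, the two events commute, so $\lambda_{e'}=\lambda_e$. If $D(e')=D(e)$, then $\beta$ and $f$ are still possible after $e'$, so again $\lambda_{e'}=\lambda_e$.
- Let $g$ be an offer at $K$. If $D(g)=D(e)$, then $g$ survives $\beta$, which gives simultaneous offers $f$ and $g$ at different locations. This is impossible. So $g$ survives $e$, and $D(g)=\lambda_e$.

This proves the claim.

Next, let $\{v,\bar v\}=\{b,d\}$. If a $\tau$-run from $K_{uv}$ reaches an offer of $u$, then a $\tau$-run from $K_{u\bar v}$ reaches an offer of $u$ at the same location. To see this, apply Lemma 6 with $e=z=e_v$ to the state after $e_u$. The resulting run and offer avoid $D(e_v)=D(e_{\bar v})$, so they remain possible after $e_{\bar v}$. Symmetrically, offers of $v$ carry over between $K_{av}$ and $K_{cv}$.

Carrying over an offer of $b$, and then one of $c$, shows that the singletons $\Lambda(K_{ab})$, $\Lambda(K_{cb})$ and $\Lambda(K_{cd})$ are equal, say to $\{\lambda\}$. Offers of $a$ carry over from $K_{ad}$ to $K_{ab}$, and offers of $d$ from $K_{ad}$ to $K_{cd}$. Hence $\Lambda(K_{ad})\subseteq\{\lambda\}$.

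Now stabilise $K_{ad}$, obtaining $K$, and let $e$ be an offer of $a$ at $K$. After firing $e$ and stabilising, there is an offer $f$ of $d$ that does not depend on $e$. By Lemma 6 and the stability of $K$, the event $f$ is already enabled at $K$, and $D(f)\ne D(e)$. This contradicts $\Lambda(K_{ad})\subseteq\{\lambda\}$. □

The absence of fully reachable pure $\mathsf M$s therefore does not suffice for any equivalence that respects divergence, failures and pomsets. This includes branching history preserving bisimilarity with explicit divergence.

## 9 Conclusion

We have characterised distributability for all finitary nets up to step readiness equivalence, and for all finitary plain nets up to branching ST-bisimilarity with explicit divergence. The second result has no decidable extension to labelled nets, and its criterion is insufficient for causal semantics.

Two questions remain open. Theorem 7 shows that the causally distributable nets form a strictly smaller class, but we have not identified that class. And for unbounded nets with self-concurrency, Proposition 3 gives only a sufficient condition for the existence of a finite implementation up to ST-bisimilarity.

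The closest earlier work is [GGS08, GGS12, GGS13]. The notion of a distributed net, the pure $\mathsf M$, and the idea of reading an obstruction off the steps of a stable marking come from [GGS08]; Theorem 1 develops that idea. The conflict replicating implementation of [GGS12] works locally, whereas ours use a central controller and may be exponentially larger or worse. Centralised implementations are discussed in [SPG11] for a linear time equivalence. What is added here are protocols that preserve the menus and, in the second case, never wait for a running action.

In [SPG11] it is also proved that a repeated pure $\mathsf M$ has no finite one-safe distributed implementation up to completed pomset trace equivalence. Theorem 7 takes branching time into account. In return, it applies to a net without any fully reachable pure $\mathsf M$, and it excludes infinite and unsafe implementations too. Distributability with respect to locations prescribed in advance, as in [BCD02], is a different problem.
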